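# How far is a checkerboard surface from the boundary of a thickened surface?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kindred proved that the checkerboard surfaces of a cellular alternating diagram on a surface Σ without removably nugatory crossings are end-essential. Thus a noncontractible curve γ in ∂(Σ×I) cannot be pushed onto such a surface, through its complement, without meeting the link. We determine exactly how often it must meet the link: the minimum is the length ℓ(γ) of a shortest closed walk in the Tait graph homotopic to γ. If the homotopy may pass through the surface, it must still cross the link at least ℓ(γ)/2 times, and the constant 1/2 is optimal. Both lower bounds extend to homogeneously adequate state surfaces. The main tool is a formula for the Thurston norm of the exterior of an alternating checkerboard surface in S³, orientable or not.

## 1. Introduction

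### Notation

Let F be a spanning surface for a link L in a 3-manifold Y, and let M_F be Y cut along F. Let F̂ ⊂ ∂M_F be the closed surface created by the cut. It contains a copy of L, and F̂∖L double covers int F.

Loops in F̂ may self-intersect and are always transverse to L. We write |c| for the number of times a loop c crosses L. We call F **π₁-essential** if every loop c in F̂ with |c| ≤ 1 that is null-homotopic in M_F misses L and is null-homotopic in F̂∖L. This is the singular form of the definition in [K1], and it implies that definition.

Let Σ be a closed connected oriented surface and let I = [−1,1]. Let G ⊂ Σ be a cellularly embedded graph with at least one edge. It is the Tait graph of a checkerboard surface B(G) ⊂ Σ×I of a cellular alternating diagram: B(G) has a disk for each vertex and a half-twisted band for each edge. Up to reflection, every checkerboard surface of a cellular alternating diagram with crossings arises this way.

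A *cycle* in a graph is an embedded circle. For a noncontractible loop γ in Σ, not necessarily simple, put

ℓ(γ) = the least length of a closed walk in G that is freely homotopic to γ in Σ.

### Previous results

Alternating checkerboard surfaces were shown to be essential by Aumann [A] in the classical case. Ozawa [O1] and Howie–Purcell [HP] treated other projection surfaces, under primeness and representativity hypotheses. Ozawa [O2] treated Murasugi sums and homogeneously adequate state surfaces in S³.

The main theorem of [K1] says that if the diagram has no removably nugatory crossings, then B(G) is *end-essential*. This means that F = B(G) is π₁-essential and that no essential circle in F̂∖L is parallel in M_F to ∂(Σ×I).

In [K2], Kindred extends end-essentiality to Murasugi sums and to adequate state surfaces of such diagrams. He also quantifies π₁-essentiality. The *essence* of F is the least value of |∂X| over disks X ⊂ M_F whose boundary is essential in F. He proves that the essence of a reduced alternating checkerboard surface in S³ is the girth of its Tait graph, and that lower bounds on essence persist under Murasugi sum, also in other 3-manifolds.

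These numerical results concern disks. For annuli running to the boundary, the results I know of say only that the number of intersections with L is nonzero.

### New results

A **γ-cobordism** for F ⊂ Σ×I is a map of a compact connected orientable surface S to M_F such that:

- one component of ∂S maps to γ×{1} or γ×{−1}, and all the others map to F̂;
- the image of π₁S in π₁(Σ×I) is the cyclic group generated by that first component.

Write k(S) for the number of times ∂S crosses L. A Murasugi sum is *local* if the new summand lies in a ball (see §6).

**Theorem A.** *Suppose that no loop edge of G is contractible in Σ. Let F be B(G), or any surface obtained from B(G) by finitely many local Murasugi sums with π₁-essential spanning surfaces in S³. Let L = ∂F. Then F is π₁-essential, and the following hold for every noncontractible loop γ in Σ.*

*(a) If a loop c in F̂ is homotopic in M_F to γ×{±1}, then |c| ≥ ℓ(γ). For F = B(G), equality is attained for every γ and both signs.*

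*(b) More generally, every γ-cobordism S satisfies k(S) − 2χ(S) ≥ ℓ(γ).*

*(c) Every homotopy in Σ×I, transverse to L, from γ×{±1} to a loop in int F crosses L at least ℓ(γ)/2 times. The homotopy may pass through F. The constant 1/2 cannot be increased, even for F = B(G) and even if an additive error is allowed.*

A contractible loop edge is a removably nugatory crossing. So the theorem of [K1] follows from π₁-essentiality and the bound |c| ≥ 1 in (a). The hypothesis on G is necessary, since a contractible loop edge gives a disk in M_{B(G)} whose boundary crosses L once.

Minimizing (a) over γ gives an analogue of Kindred's girth formula. The least number of intersections with L of an incompressible annulus from B(G) to ∂(Σ×I) is the length of a shortest noncontractible cycle of G.

Theorem A also covers state surfaces. Take a cellular diagram on a surface of positive genus and a state whose circles are contractible. Suppose the state is *adequate* (no crossing joins a circle to itself) and *homogeneous* (all crossings in a complementary region of the circles have the same smoothing type). Let G be formed by the outermost circles and the crossings outside them. By the usual decomposition along state disks [O2, K2], the state surface is an iterated local Murasugi sum of B(G) with checkerboard surfaces of loopless plane graphs. These summands are π₁-essential by Proposition 2 below. Every state of a cellular alternating diagram is homogeneous in this sense.

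The proof of Theorem A rests on a result about classical links. For a map (S,∂S) → (M_F,∂M_F) of a compact oriented surface with components S_i, put

t(S) = k(S) − 2χ(S),  x(S) = ∑_i max{0, t(S_i)}.

When F is a Seifert surface, x is twice the complexity defining the sutured Thurston norm.

Let G ⊂ S² be connected and loopless. For z ∈ H₁(G;ℤ), form a digraph G_z by replacing each edge e with |z_e| parallel arcs, directed as in z. Let ‖z‖ be its number of arcs and ν(z) its maximum number of arc-disjoint directed cycles. Put

P(G) = { ω ∈ H¹(G;ℝ) : ω(C) ≤ |C| − 2 for every oriented cycle C }.

**Theorem B.** *For B(G) ⊂ S³ and z ∈ H₁(G;ℤ),*

min { x(S) : [∂S] = z } = ‖z‖ − 2ν(z) = max { ω(z) : ω ∈ P(G) },

*where S ranges over all singular surfaces in the exterior of B(G).*

For bipartite G the exterior is a sutured manifold. Juhász–Kálmán–Rasmussen [JKR] computed the support of its sutured Floer homology, which bounds the norm from below [FJR]. Theorem B also treats nonorientable B(G), where L is not a system of sutures.

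Along the way we get a short proof of Kindred's girth bound, in the following form.

**Theorem C.** *Let Σ×I lie in an orientable 3-manifold Y, and suppose that the lifts of Σ to the universal cover of Y are planar. Let g be the least length of a closed walk that is essential in G and null-homotopic in Y. If g ≥ 2, then F = B(G) is π₁-essential in Y. Moreover, every loop c in F̂ that is null-homotopic in M_F and essential in F has |c| ≥ g.*

The case S² ⊂ S³ is due to Kindred [K2]. The planarity hypothesis also holds whenever Σ is π₁-injective or parallel to a component of ∂Y.

Apart from standard topology, the only outside result we use is the Lucchesi–Younger theorem. It is not needed for Theorems A and C.

## 2. A model for the exterior

The following is a dual form of the standard polyhedral decomposition of an alternating link complement [M, HP].

Let R ⊂ Σ be a ribbon neighborhood of G, made of vertex disks and edge rectangles. Thicken it to

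N = { (p,s) : p ∈ R, |s| ≤ τ(p) },

where τ: R → [0,1/2] vanishes exactly on ∂R. Then ∂N consists of an upper copy R⁺ and a lower copy R⁻ of R.

The link L lies on ∂N. It consists of the arcs of ∂R on the vertex disks, together with two diagonals of each rectangle, one in R⁺ and the other in R⁻. Seen from above while travelling along an edge, the upper diagonal runs from the near right corner to the far left corner. This rule does not depend on the direction of travel, and it expresses that the diagram alternates.

The handlebody N collapses onto F = B(G). We identify M_F with the complement of int N, and F̂ with ∂N. Let ρ: N → G be the retraction.

The diagonals cut R^± into disks, one for each vertex v. Call these *cells*, and place a point v^± in each. Define a graph Γ ⊂ ∂N on these points, with two kinds of edges.

- For each edge e = vw of G, there are edges e⁺ = v⁺w⁺ and e⁻ = v⁻w⁻ crossing the two diagonals. They have **length 1**.
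- For each oriented edge from v to w, the left long side of its rectangle separates the cell of v⁺ from the cell of w⁻. An edge v⁺w⁻ crosses this side. We call it a **gate** and give it **length 0**.

So Γ consists of two copies of G joined by gates. Up to homotopy, ρ maps e⁺, e⁻ and the two gates of e to e. The rule for the diagonals gives the following property, and this is our only use of alternation.

> **(R)** Seen from above, each gate at v⁺ is immediately followed in clockwise order by the edge e⁺ over the same edge of G. Each gate at v⁻ is immediately followed in counterclockwise order by the corresponding edge e⁻.

Every loop c in ∂N is homotopic to a closed walk in Γ of length |c|. To see this, slide its crossings along L onto diagonals and then straighten it in each cell. If |c| = 0, this homotopy misses L.

**Truncation.** Let Σ′ → Σ be a connected planar cover. The preimage of G is connected, because G is cellular. Embed Σ′ in S², so that Σ′×I ⊂ S²×I ⊂ S³. Given a compact subset X of the lifted ∂N, choose a finite connected subgraph G′ of the lifted graph containing all edges incident to vertices whose cells meet X. We can take N(G′) inside the lifted N, so that its boundary and link agree with the lifted ones near X. We call G′ a *truncation* for X.

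## 3. Disks

In this section, until the proof of Theorem C, G ⊂ S² is connected and loopless and M = S³∖int N.

The manifold M is the union of an upper ball O⁺ and a lower ball O⁻, glued along the *white disks*, the components of S²∖int R. Its universal cover is therefore a tree of balls, and the union of the balls in a finite subtree is a ball. The preimage Γ̃ of Γ has one copy of G on each ball, and its gates join copies on adjacent balls.

Call a conjugation-invariant function w: π₁G → ℝ **admissible** if

w(1) = 0,  w(gh) ≤ w(g) + w(h),  w(C) ≤ |C| − 2 for every oriented cycle C.

The zero function is admissible because G is loopless. Every ω ∈ P(G) is admissible. For a closed walk Z in Γ̃, write |Z| for its length and w(Z) for the value of w on its image in G.

**Lemma 1 (folding).** *Let w be admissible. If a closed walk Z in Γ̃ is a cycle or has positive length, then w(Z) ≤ |Z| − 2.*

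*Proof.* We induct on the number n of gate traversals.

First, the statement for cycles with at most n gates implies it for walks of positive length with at most n gate traversals. Split such a walk at repeated vertices until every piece is a cycle or a backtrack along one edge. Cycles and backtracks of length 2 satisfy the inequality. A backtrack along a gate has w = 0 and length 0. At least one piece has positive length, so subadditivity gives the inequality for the walk.

Now let Z be a cycle. If n = 0, it lies in one copy of G and admissibility applies.

Suppose n > 0. The balls containing vertices of Z form a finite subtree. Their union K is a ball, and Z is a simple closed curve on the sphere ∂K. Choose a leaf O′ of this subtree, with neighbor O, and write

Z = g · Q′ · g′ · Z′.

Here g is a gate from a vertex a on O to O′, the path Q′ lies in the copy of G on O′, the gate g′ returns to a vertex b on O, and Z′ runs from b to a. The paths Q′ and Z′ may be constant.

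Let e·Q·e′ be the walk from a to b, in the copy of G on O, that has the same image in G as g·Q′·g′. The edges e and e′ correspond to g and g′, and Q is a copy of Q′.

*Claim: Q and Z′ share a vertex.*

Suppose not. Then Q is disjoint from Z. Hence e and e′ are not edges of Z, and the path e·Q·e′ meets Z only at its endpoints.

By (R), we can orient ∂K so that e immediately follows g counterclockwise at a, and e′ immediately follows g′ counterclockwise at b. One orientation serves for both because a and b lie in the same copy of R^±. Since Z leaves a along g, the edge e lies to the left of Z. Since Z arrives at b along g′, the edge e′ lies to the right of Z. So e·Q·e′ joins the two sides of Z in ∂K∖Z. This contradicts the Jordan curve theorem and proves the claim.

The closed walk e·Q·e′·Z′ has the same image in G as Z. It has length |Z| + 2 and n − 2 gate traversals. Split it at a common vertex of Q and Z′ into closed walks Z₁ and Z₂, containing e and e′ respectively. Both have positive length, so by induction

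w(Z) ≤ w(Z₁) + w(Z₂) ≤ |Z₁| + |Z₂| − 4 = |Z| − 2. ∎

**Proposition 2.** *Let c be a loop in ∂N that is null-homotopic in M. Then either |c| = 0 and c is null-homotopic in ∂N∖L, or |c| ≥ 2 and w(ρc) ≤ |c| − 2 for every admissible w.*

*Proof.* Homotope c to a closed walk in Γ of length |c|, and lift it to a closed walk Z in Γ̃. If |c| > 0, apply Lemma 1 to w and to the zero function.

If |c| = 0, then Z consists of gates. Lemma 1 with w = 0 shows that every cycle of Γ̃ has length at least 2. So the gates of Γ̃ form a forest, and Z contracts within it. ∎

*Proof of Theorem C.* Let c be null-homotopic in M_F. Lift a null-homotopy to the universal cover Ỹ, and let Σ′×I be the lift of Σ×I containing the lifted loop c̃.

The surface Σ′ separates Ỹ. By the Tietze extension theorem, the embedding Σ′×I ⊂ S²×I extends to a map Ỹ → S³ sending the two components of Ỹ∖(Σ′×(−1,1)) into the two complementary balls. If G′ is a truncation for c̃, it follows that c̃ is null-homotopic in the exterior of B(G′) in S³.

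Every cycle of G′ has length at least g ≥ 2, so Proposition 2 applies. If |c| ≤ 1, then |c| = 0 and ρc is null-homotopic in G. Then c is null-homotopic in the double cover F̂∖L of int F. Thus F is π₁-essential.

If c is essential in F, then ρc̃ is essential in G′. The function equal to 0 at the identity and to g − 2 elsewhere on π₁G′ is admissible. Hence g − 2 ≤ |c| − 2. ∎

## 4. The norm

### Two surgeries

Let F be any spanning surface, and let Δ ⊂ M_F be a properly embedded disk with ∂Δ ⊂ F̂. Let f: (S,∂S) → (M_F,∂M_F) be transverse to Δ, with f(∂S) missing ∂Δ∩L.

We can *compress* S along a circle of f⁻¹(Δ). Cut along the circle, attach two disks mapped into Δ, and push them off Δ to their respective sides.

We can also *surger* S along an arc of f⁻¹(Δ). Cut along the arc. To each of its two copies attach a bigon mapped into Δ, whose other side maps to a chosen path in ∂Δ, and push the bigons off Δ. If both endpoints of the arc lie in one component of ∂Δ∖L, we use the path within that component on both sides, and call the surgery *short*.

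Each operation removes one component of f⁻¹(Δ). Since f may be singular, that component need not be innermost or outermost.

**Lemma 3.** *Compressions and short surgeries do not increase x and do not change the homology class of ∂S in ∂M_F.*

*Proof.* The homological statement is clear. The operation lowers t by d, where d = 4 for a compression and d = 2 for a short surgery. This settles the case in which the affected component stays connected.

Otherwise its value is t = t₁ + t₂ + d, where t₁ and t₂ are the values of the two new components. Both are at least −d; for a short surgery this is because both components have boundary. Hence t ≥ max{t₁, t₂, t₁+t₂}, and x does not increase. ∎

### Tight disks

Return to a connected loopless G ⊂ S² and M = S³∖int N. The set P(G) is a compact polytope containing 0. Fix a vertex ω of P(G).

By Proposition 2, a loop c in R⁺ with |c| > 0 satisfies ω(c) ≤ |c| − 2. Call c **tight** if |c| > 0 and equality holds. Since ω is a vertex, the classes of tight loops span H₁(G;ℝ) = H₁(R⁺;ℝ).

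The next lemma is an uncrossing argument of the kind familiar in combinatorial optimization.

**Lemma 4.** *There are disjoint properly embedded disks Δ₁,…,Δ_r ⊂ O⁺, with tight oriented boundaries in R⁺, such that every component of M∖⋃Δ_i is simply connected.*

*Proof.* Since R⁺ is planar, its simple closed curves represent only finitely many homology classes. Choose a sum z₀ of classes of tight loops that lies in no proper subspace spanned by some of these finitely many classes. This is possible because finitely many proper subspaces cannot contain all nonnegative integer combinations of a spanning set.

Among finite families of tight loops in general position with total class z₀, choose one with the fewest double points.

Suppose a member c has a self-crossing, which splits it into two loops. If both had positive length, we would have ω(c) ≤ |c| − 4. So one of them lies in a cell. Deleting it preserves the class and the length of c and removes a double point. This contradicts minimality, so every member is simple.

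Suppose two members c and c′ cross. By planarity they cross at two distinct points p and q. Write c = αβ and c′ = α′β′, with α and α′ running from p to q.

- Suppose αβ′ and α′β both have positive length. Their total length and total ω-value are those of c and c′, so both are tight. Replace c and c′ by them.
- Otherwise, say, αβ′ lies in a cell. Replace c and c′ by (β′)⁻¹β and α′α⁻¹. These have the same classes and lengths as c and c′.

In either case, rounding the corners at p and q removes two double points. This again contradicts minimality.

So the family consists of disjoint simple curves, and they bound disjoint disks Δ_i in O⁺. By the choice of z₀, their classes span H₁(R⁺;ℝ).

For distinct white disks W and W′, intersection with an arc in R⁺ from ∂W to ∂W′ is a nonzero functional on H₁(R⁺;ℝ). Hence some ∂Δ_i separates W from W′ in ∂O⁺. Thus each ball of O⁺ cut along the Δ_i contains at most one white disk. Gluing these balls to O⁻ along the white disks produces only balls. ∎

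**Proposition 5.** *Every singular surface f: (S,∂S) → (M,∂M) satisfies ω(∂S) ≤ x(S) for all ω ∈ P(G).*

*Proof.* We may assume that ω is a vertex. Take the disks of Lemma 4, make f transverse to them, and induct on the number of components of their preimage.

If the preimage is empty, every boundary loop is null-homotopic in M. Proposition 2 then gives the inequality for disk components. For any other component S₀ with boundary, it gives ω(∂S₀) ≤ k(S₀) ≤ t(S₀). Closed components contribute nothing to ω(∂S).

If a compression or a short surgery is available, apply Lemma 3 and induction.

Otherwise there is an arc whose endpoints map to points p and q in different components of some ∂Δ_i∖L. Put n = |∂Δ_i|. Surgery along this arc creates two new paths in the oriented boundary, one from p to q and one from q to p. Choose both to follow the orientation of ∂Δ_i, so that together they traverse it once. The resulting surface S′ has

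ω(∂S′) = ω(∂S) + n − 2,  t(S′) = t(S) + n − 2.

Both new paths cross L, so each of the one or two new components has k > 0. By Proposition 2, each has t ≥ 0. Therefore x(S′) ≤ x(S) + n − 2. The inductive inequality ω(∂S′) ≤ x(S′) now gives ω(∂S) ≤ x(S). ∎

*Proof of Theorem B.* In G_z every vertex has equal in-degree and out-degree, so a maximum family of arc-disjoint directed cycles uses all the arcs. Each such cycle C, drawn on R⁺, bounds a disk in O⁺ with x = |C| − 2. Together with Proposition 5, this gives

max_ω ω(z) ≤ min_S x(S) ≤ ‖z‖ − 2ν(z).

The Lucchesi–Younger theorem [LY], in its planar form, says that in a planar digraph the maximum number of arc-disjoint directed cycles equals the minimum number of arcs whose deletion leaves an acyclic digraph. So the vertices of G can be totally ordered with at most ν(z) arcs of G_z pointing downward.

Let ω take the value 1 on each edge of G oriented upward. Every oriented cycle has a downward step, so ω ∈ P(G). Also ω(z) ≥ ‖z‖ − 2ν(z). Hence both inequalities above are equalities. ∎

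## 5. Theorem A(a) and (b) for checkerboard surfaces

Let G ⊂ Σ have no contractible loop edge. Theorem C with Y = Σ×I shows that B(G) is π₁-essential.

For noncontractible γ we have

ℓ(γ²) = 2ℓ(γ). (1)

The inequality ≤ is clear. For the reverse, lift a closed walk homotopic to γ² to the open annulus covering Σ with group ⟨γ⟩. It has degree 2 there, and it splits into cycles and backtracks. A cycle in an annulus has degree 0 or ±1, so at least two of these cycles have degree 1. Each has length at least ℓ(γ).

*Proof of (b) for B(G).* Let S be a γ-cobordism and put ℓ = ℓ(γ). Let Σ′ be the open annulus covering Σ with group ⟨γ²⟩.

The homomorphism π₁S → ⟨γ⟩ → ℤ/2 defines a connected double cover S̃, which lifts to Σ′×I. Exactly one boundary component of S̃ lies over γ, and it has degree ±1 in Σ′. Orient S̃ so that the remaining boundary components have total degree 1. Let G′ be a truncation for these remaining components.

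A cycle of G′ of degree 0 is contractible, so it has length at least 2 by hypothesis. A cycle of degree ±1 has length at least 2ℓ ≥ 2, by (1). Hence G′ is loopless, and

ω = (2ℓ − 2)·deg belongs to P(G′).

Cap off the boundary component over γ by a singular disk in the adjacent complementary ball of S²×I ⊂ S³. This gives a connected singular surface S′ in the exterior of B(G′), with

t(S′) = 2t(S) − 2,  ω(∂S′) = 2ℓ − 2.

Since [∂S′] ≠ 0, the surface S′ is not a sphere, and by Proposition 2 it is not a disk with k ≤ 1. Hence x(S′) = t(S′). Proposition 5 gives 2ℓ − 2 ≤ 2t(S) − 2, as required. ∎

*Proof of (a) for B(G).* A homotopy in M_F is a γ-cobordism with χ = 0, so (b) gives the lower bound. For equality, draw a shortest closed walk homotopic to γ on R^±. It crosses L exactly ℓ(γ) times, and it moves vertically through M_F to Σ×{±1}. ∎

## 6. Murasugi sums

We say that F ⊂ Σ×I is a **local Murasugi sum** of F₀ ⊂ Σ×I and F₁ ⊂ S³ if there is a ball Ω ⊂ int(Σ×I), also regarded as a ball in S³, with

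F∩Ω = F₁,  F∖int Ω = F₀,  F∩∂Ω = U.

Here U is a polygon whose sides alternate between two types: those lying in ∂F₀ and properly embedded in F₁, and those lying in ∂F₁ and properly embedded in F₀. Write L_i = ∂F_i.

The count (2) below is the one used by Ozawa [O2] and Kindred [K2], to whom the first assertion of the next lemma is due.

**Lemma 6.** *Suppose F₀ and F₁ are π₁-essential. Then F is π₁-essential. Moreover, for every γ-cobordism S for F there is a γ-cobordism S′ for F₀ with t(S′) ≤ t(S).*

*Proof.* The closure V of ∂Ω∖U is a properly embedded disk in M_F. The components of ∂V∖L are the sides of U.

Cutting M_F along V gives copies of M_{F₀} and M_{F₁}, in each of which V becomes a lift of U. In F̂_i, the sides of one type become part of L_i. Those of the other type become properly embedded arcs in F̂_i∖L_i, which we call *seams*.

Suppose a singular surface S meets V in A arcs and no circles. These arcs cut S into singular surfaces S₀ and S₁ for F₀ and F₁. Each of the 2A endpoints becomes a link crossing in exactly one of S₀ and S₁, and the total Euler characteristic rises by A. Hence

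t(S₀) + t(S₁) = t(S). (2)

Given a γ-cobordism, consider all γ-cobordisms with no larger t that are transverse to V. Choose one, S, minimizing first the number A of arcs and then the number of circles in the preimage of V.

A γ-cobordism is never a disk, so it has x = t. After a compression or a short surgery, the component containing γ is again a γ-cobordism, and by Lemma 3 its t is no larger. Minimality therefore implies that there are no circles, and that no arc has both ends on one side of U.

We claim that every component E of S₀ or S₁ has t(E) ≥ 0. Otherwise E is a disk with k(E) ≤ 1. By π₁-essentiality, ∂E is then a null-homotopic loop in F̂_i∖L_i. Since E ≠ S, this loop crosses some seam.

Lift ∂E to the universal cover of its component of F̂_i∖L_i. The lifted seams cut this cover into simply connected pieces arranged in a tree. So some subarc of ∂E between consecutive seam crossings has both ends on one seam, and is homotopic into that seam within its piece. This subarc is not in V, by the conclusion drawn from minimality. It is therefore a subarc of ∂S, and the homotopy lies in F̂∖L. Pushing it across the seam lowers A without changing t. This contradiction proves the claim.

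By the claim and (2), the component S′ of S₀ containing γ has t(S′) ≤ t(S). It is a γ-cobordism for F₀.

For the first assertion, call a singular disk *bad* if it has k = 1, or has k = 0 and boundary essential in F̂∖L. Suppose a bad disk exists, and choose one minimizing the numbers of arcs and circles as before. A compression or short surgery of a bad disk leaves a bad disk among the components, so the same minimality argument applies.

If A > 0, all pieces have t ≥ 0, and (2) gives k ≥ 2, a contradiction. If A = 0, the disk lies in some M_{F_i}, so its boundary is a null-homotopic loop in F̂_i∖L_i. This loop misses the seams, so it is null-homotopic in their complement, and hence in F̂∖L. This is again a contradiction. ∎

By §5, Lemma 6 and induction, every surface F in Theorem A is π₁-essential and satisfies (b). It therefore also satisfies the inequality in (a).

## 7. Homotopies that pass through the surface

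### The lower bound in (c)

Consider a homotopy from γ×{±1} to a loop c in int F that crosses L exactly m times. Precompose it with the connected double cover of the annulus. This gives a homotopy h from γ²×{±1} to c² with 2m crossings.

The loop c² lifts to F̂∖L. So, without adding crossings, we may arrange that near its end h approaches c² from the side given by this lift. Make the rest of h transverse to F. In the open annulus, h⁻¹(F) then consists of m compact arcs and finitely many circles.

Suppose one of these circles bounds a disk containing no arc, and take an innermost such circle. Since F is π₁-essential, its image is null-homotopic in int F. We can therefore redefine h on a slightly larger disk so that it misses F there. Remove all such circles in this way.

Now cut the annulus along the arcs and the remaining circles. The result maps to M_F and has no disk components, so each component has t ≥ 0. Each arc lowers χ by 1 and produces a boundary circle crossing L twice. The total value of t is therefore 4m.

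The component containing γ² is a γ²-cobordism. By (b) and (1),

4m ≥ ℓ(γ²) = 2ℓ(γ).

### The constant 1/2 is optimal

For n ≥ 1, define a graph G_n on the torus as follows. Start with a meridional loop edge at a vertex v. Going once around a longitude γ, add a path of 4n edges from v to a vertex u, then two parallel edges from u to a vertex u′ bounding a bigon, then one edge from u′ to v.

This graph is cellular. It has no bridges and no contractible loop edges, so its diagram has no removably nugatory crossings. We have ℓ(γ) = 4n + 2.

The long path gives a band with 2n full twists, contained in a solid cylinder T = D²×[0,1]. Outside T, the surface B(G_n) is independent of n. Take the base point at the center of the end disk of T near u. Let μ₁ and μ₂ be standard meridians in this twice-punctured disk, with μ₁μ₂ representing its boundary.

Let c be a longitudinal loop in B(G_n) that runs along the axis of T and is independent of n. Untwisting T shows that, in the link group,

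c = λ(μ₁μ₂)^{±2n},

where λ is obtained from c by rerouting it along ∂T. The loop λ is independent of n and is homotopic to γ×{1} in Σ×I.

The two parallel edges form a clasp, through which an arc of L joins the two strands leaving T near u. Consequently

μ₂ = η μ₁⁻¹ η⁻¹

for a loop η near the clasp. This loop misses int T, is independent of n, and is null-homotopic in Σ×I.

Push λ and η off T. Fix a null-homotopy of η and a homotopy from λ to γ×{1}, both meeting T only in level disks. Each level disk meets L twice, so these homotopies cross L a number of times that is bounded independently of n.

We now use a cancellation trick that also appears in [P]. Deleting one meridian from a word costs one crossing with L. In (μ₁μ₂)^{2n}, delete μ₂ from the first n factors and μ₁ from the last n. With 2n crossings we reach

μ₁ⁿ μ₂ⁿ = μ₁ⁿ η μ₁⁻ⁿ η⁻¹.

Deleting η and η⁻¹ makes this word trivial, at bounded cost. The inverse word is treated in the same way. Finally, move λ to γ×{1}, again at bounded cost.

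The resulting homotopy from c to γ×{1} crosses L at most 2n + O(1) = ℓ(γ)/2 + O(1) times. This completes the proof of Theorem A. ∎
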